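# A short proof of the Chen–Lodha theorem on free products of left-orderable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lodha solved the Wiegold problem by proving a Freiheitssatz for free products of left-orderable groups. Their proof, and the later proof by pictures, both depend on an intricate construction of actions on the line. We replace that construction by a one-paragraph symmetry argument combined with the Kurosh subgroup theorem. This gives a short, complete proof of the full theorem from textbook facts.

## 1. Introduction

Write $\langle\langle w\rangle\rangle$ for the normal closure of $w$.

**Theorem** (Chen–Lodha [CL, Theorem B]). *Let $A$ and $B$ be nontrivial left-orderable groups. If $w\in A*B$ is not conjugate into $A$, then the natural map $A\to (A*B)/\langle\langle w\rangle\rangle$ is injective. In particular, $A*B$ is not the normal closure of one element.*

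For example, the group $A=\langle x,y,z\mid x^2=y^3=z^7=xyz\rangle$ is nontrivial, perfect and left-orderable [Be]. So $A*A$ is a finitely presented perfect group of normal rank greater than one. This answers Wiegold's question [CL, Theorem A].

### Previous proofs

For locally indicable factors the theorem is due to Brodskiĭ, Howie and Short (see [CL, §1.1]). The proof in [CL] for left-orderable factors has two parts.

1. **Existence of relative stackings** [CL, Theorem F and §5]. Let the factors be countable, and let $w$ be cyclically reduced, of length at least two, and not a proper power. Then $A*B$ acts on the line so that $w$ fixes a point whose images under the nonempty prefixes of $w$ are distinct.
2. **An Euler characteristic estimate** for surfaces bounding powers of $w$ [CL, §§3–4].

González, Mittal and Wood [GMW, §2] replaced the second part by a short argument with oriented planar pictures. They report that Short independently found a proof by pictures, which is unpublished. The proof in [GMW] is the simplest I know of, but it quotes the first part from [CL] without proof.

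That first part treats each pair of prefixes separately. An action is built letter by letter on a chain of overlapping intervals. There are two constructions, according to the parity of a prefix, and one of them needs a preliminary periodicity argument. The resulting actions are then merged by blowing up orbits.

### What is new

The new contribution is the proof of the first part in §2. It makes no reference to prefixes, parity or periodicity. We take the smallest subgroup $H$ that contains $w$ and is a point stabilizer in an order-preserving action. If $H$ were a nontrivial free product, sliding the actions of two factors along the line would produce a smaller such subgroup (Lemma 2). Hence $H$ is cyclic, by Kurosh's theorem.

Descending through such subgroups is in the spirit of the Burns–Hale theorem and of the treatment of free groups in [LW, ADS]. For free groups the descent uses a surjection to $\mathbb Z$ that kills $w$, and there is none when the factors are perfect. Lemma 2 is the substitute. Like [CL], we use the intermediate value theorem, but we apply it to a family of actions that does not depend on $w$.

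The planar argument in §3 is included to make the proof complete, and I claim no novelty for its idea. It is a van Kampen diagram version of the argument in [GMW], whose edge orientations come from [DH] and [CL]. A similar innermost-cycle argument appears in [BCGW].

### Facts used

Groups act on the right. Apart from elementary topology of the line and the plane, the proof uses only the following three results.

**(K)** *Kurosh's theorem* [LS, §IV.1]. Every subgroup of $A*B$ is a free product of groups each of which is infinite cyclic or conjugate to a subgroup of $A$ or $B$.

**(R)** Every countable left-orderable group acts faithfully on $\mathbb R$ by increasing homeomorphisms [DNR, §1.1].

**(V)** *Van Kampen's lemma* [LS, §§V.1–2]. Given a presentation with cyclically reduced relators, every reduced word representing $1$ is the boundary label of a reduced diagram. A diagram is a finite, connected, simply connected planar 2-complex whose edges are labelled by generators and whose cells read relators. It is *reduced* if no two cells are mirror images across a common edge, that is, read the same word starting along that edge.

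## 2. Ordering the cosets of a cyclic subgroup

An *ordered $G$-set* is a totally ordered set with an order-preserving action of $G$. A subgroup $H\le G$ is *relatively convex* if it is the stabilizer of a point in some ordered $G$-set. Equivalently, the coset space $H\backslash G$ has a $G$-invariant total order. The group $G$ itself is relatively convex, and so is every conjugate of a relatively convex subgroup.

The first lemma is standard; compare [ADS, §2].

**Lemma 1.**

(a) *An intersection of relatively convex subgroups of $G$ is relatively convex.*

(b) *If $K$ is relatively convex in $H$, and $H$ is relatively convex in $G$, then $K$ is relatively convex in $G$.*

*Proof.* (a) Well-order the family $(H_i)$ and order $\prod_i H_i\backslash G$ lexicographically. The point $(H_i)_i$ has stabilizer $\bigcap_i H_i$.

(b) Order the fibre of $K\backslash G\to H\backslash G$ over $Hg$ by identifying it with $K\backslash H$ through $Kh\mapsto Khg$. This order does not depend on the representative $g$, because the order on $K\backslash H$ is $H$-invariant. Compare points in different fibres by their images in $H\backslash G$. The resulting order on $K\backslash G$ is $G$-invariant. ∎

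The next lemma is the key step.

**Lemma 2.** *Let $H=P*Q*R$, where $P$ and $Q$ are nontrivial countable left-orderable groups and $R$ is any group. Then every $w\in H$ lies in a proper relatively convex subgroup of $H$.*

*Proof.* By (R), $P$ acts nontrivially on $\mathbb R$. Restrict this action to a component of the complement of its set of global fixed points, and identify that open interval with $(0,\infty)$. Extend by the reflection $x\mapsto -x$. Now $P$ acts on $\mathbb R$ by *odd* increasing homeomorphisms, and $0$ is its only global fixed point. Do the same for $Q$.

For $\theta\in[0,\pi]$, define an action of $H$ on $\mathbb R$ by moving these two fixed points to $\cos\theta$ and $\sin\theta$:
$$
x\cdot_\theta p=(x-\cos\theta)p+\cos\theta,\qquad
x\cdot_\theta q=(x-\sin\theta)q+\sin\theta,\qquad
x\cdot_\theta r=x,
$$
for $p\in P$, $q\in Q$ and $r\in R$. The function $f(\theta)=0\cdot_\theta w$ is continuous. By oddness, the reflection $x\mapsto -x$ conjugates the action at $\theta=0$ to the action at $\theta=\pi$. Hence $f(\pi)=-f(0)$, and so $f(\theta)=0$ for some $\theta$.

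For this $\theta$, the stabilizer of $0$ is relatively convex and contains $w$. It is proper, because it contains $P$ only if $\cos\theta=0$, and contains $Q$ only if $\sin\theta=0$. ∎

**Proposition 3.** *Let $A$ and $B$ be countable left-orderable groups, and let $w\in A*B$ be conjugate into neither factor. Then $w$ lies in a relatively convex infinite cyclic subgroup of $A*B$.*

*Proof.* By Lemma 1(a), there is a smallest relatively convex subgroup $H$ containing $w$. By (K), $H$ is a free product of nontrivial groups, each infinite cyclic or conjugate into $A$ or $B$. All of these are countable and left-orderable.

If there were two or more factors, Lemmas 2 and 1(b) would give a smaller relatively convex subgroup of $A*B$ containing $w$. So there is exactly one factor. It contains $w$, so it is not conjugate into $A$ or $B$. It is therefore infinite cyclic. ∎

## 3. The planar argument

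Graphs may have loops and multiple edges.

**Lemma 4.** *Let $\Gamma$ be a nonempty finite directed graph embedded in the plane, in which every vertex has an incoming edge and an outgoing edge. Then some simple directed cycle has no vertex strictly inside it.*

*Proof.* Following outgoing edges produces a simple directed cycle. Choose one, $Z$, with the fewest vertices strictly inside, and suppose that $v$ is such a vertex. Extend a directed walk from $v$ both forwards and backwards, stopping each end when it reaches $Z$.

If the walk repeats a vertex inside $Z$, it contains a simple directed cycle inside $Z$. Otherwise it runs from $Z$ through $v$ back to $Z$, and we close it to a simple directed cycle by following $Z$, possibly for no steps. In both cases the new cycle lies in the closed disc bounded by $Z$ and passes through a vertex inside $Z$. So it has fewer vertices strictly inside, a contradiction. ∎

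**Proposition 5.** *Let $G$ be a group, and let $x_1,\dots,x_m$, with $m\ge2$, be distinct points of an ordered $G$-set. Suppose that $g_1,\dots,g_m\in G$ satisfy $x_{j-1}g_j=x_j$ for all $j$ modulo $m$. Let*
$$
W=g_1t^{e_1}g_2t^{e_2}\cdots g_mt^{e_m}\in G*\langle t\rangle,\qquad e_j=\pm1,
$$
*where $\langle t\rangle$ is infinite cyclic. Then $G\cap\langle\langle W\rangle\rangle=1$.*

*Proof.* Present $(G*\langle t\rangle)/\langle\langle W\rangle\rangle$ as follows. The generators are $t$ and the nontrivial elements of $G$. The relators are $W$ and the cyclically reduced words without $t$ that are trivial in $G$. Each $g_j$ is nontrivial, so $W$ is cyclically reduced.

Suppose that $1\ne g\in G\cap\langle\langle W\rangle\rangle$. By (V), there is a reduced diagram $D$ whose boundary label is the single letter $g$. Regard each $W$-cell as a $2m$-gon with a marked centre. The *value* of an edge path is the product of its labels in $G$, with $t$ replaced by $1$.

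The complement in $D$ of the centres retracts onto the subcomplex obtained by deleting the open $W$-cells. The boundary of every remaining cell has value $1$. Hence:

> **(i)** A closed edge path that is null-homotopic in the complement of the centres has value $1$.

In particular, since $g\neq 1$, there is at least one $W$-cell.

In each $W$-cell, give the side corresponding to the letter $t^{e_j}$ the *height* $x_j$. The equations $x_{j-1}g_j=x_j$ give:

> **(ii)** If a path runs around a $W$-cell, in either direction, from an end of a side of height $y$ to an end of a side of height $y'$, and has value $h$, then $yh=y'$.

*A directed graph.* No $t$-edge lies on $\partial D$, so each $t$-edge is formed from two sides of $W$-cells, possibly of the same cell. These two sides have different heights. Otherwise they would occupy the same position in $W$, and so would belong to two cells that are mirror images across the edge.

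Let $\Gamma$ be the plane graph whose vertices are the centres of the $W$-cells, with one edge crossing each $t$-edge at its midpoint. Direct this edge from the side of smaller height to the side of greater height. All $W$-cells have the same set of heights. So every vertex has an outgoing edge through its lowest side and an incoming edge through its highest side. By Lemma 4, some simple directed cycle $Z$ bounds an open disc $U$ containing no centre. Since $D$ is simply connected, $U\subset D$.

*The contradiction.* Let $Z$ pass through the cells $F_1,\dots,F_k$ in order, with indices modulo $k$. Suppose it enters $F_i$ through a side of height $y_i$ and leaves through a side of height $y_i'$. By the choice of directions, $y_i'<y_{i+1}$.

The cycle $Z$ cuts $F_i$ into two sectors, one of which is inside $Z$. Let $\gamma_i$ be the edge path along $\partial F_i$ in this sector, from the entry side to the exit side, and let $h_i$ be its value. Each $t$-edge crossed by $Z$ has exactly one endpoint in $U$. Hence $\gamma_1\cdots\gamma_k$ is a closed path in $U$, and (i) gives $h_1\cdots h_k=1$.

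By (ii), $y_ih_i=y_i'<y_{i+1}$. The action preserves order, so
$$
y_1=y_1h_1h_2\cdots h_k<y_2h_2\cdots h_k<\dots<y_kh_k<y_1 .
$$
This is a contradiction. ∎

## 4. Proof of the theorem

Suppose that $w$ is not conjugate into $A$, and let $a\in A\cap\langle\langle w\rangle\rangle$. We must show that $a=1$. If $w$ is conjugate into $B$, this follows by applying the retraction $A*B\to A$. So assume that $w$ is conjugate into neither factor.

An expression for $a$ as a product of conjugates of $w^{\pm1}$ involves only finitely many elements of $A$ and $B$. We may therefore assume that $A$ and $B$ are countable. Put $G=A*B$.

By Proposition 3, $w$ is a power of an element $u$ such that $\langle u\rangle$ is relatively convex. Then $a\in\langle\langle u\rangle\rangle$, and $u$ is conjugate into neither factor. After replacing $u$ by a conjugate, we may write
$$
u=g_1g_2\cdots g_m,
$$
where $m\geq 2$ is even, $g_j\in A\setminus\{1\}$ for odd $j$, and $g_j\in B\setminus\{1\}$ for even $j$.

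For $1\le j\le m$, put $u_j=g_1\cdots g_j$, and let $x_j=\langle u\rangle u_j$ in the ordered $G$-set $\langle u\rangle\backslash G$. Then $x_{j-1}g_j=x_j$ for all $j$ modulo $m$. These points are distinct. Indeed, if $x_i=x_j$, then after exchanging $i$ and $j$ if necessary, $u_j=u^ku_i$ with $k\ge0$. Comparing lengths of normal forms gives $j=km+i$, so $i=j$.

Consider the homomorphism $G\to G*\langle t\rangle$ that fixes $A$ pointwise and sends each $b\in B$ to $tbt^{-1}$. It fixes $a$ and sends $u$ to
$$
W=g_1\,t\,g_2\,t^{-1}\cdots g_{m-1}\,t\,g_m\,t^{-1}.
$$
Thus $a\in G\cap\langle\langle W\rangle\rangle$, and Proposition 5 gives $a=1$. This proves injectivity.

Finally, let $w\in A*B$ be arbitrary. If $w$ is not conjugate into $A$, then $(A*B)/\langle\langle w\rangle\rangle$ contains $A$. Otherwise this quotient maps onto $B$. In both cases it is nontrivial. ∎

**Remark.** Section 2 also gives the stacking theorem [CL, Theorem F] in its original form. Let $A$ and $B$ be countable, and let $w$ be cyclically reduced, of length at least two, and not a proper power. Proposition 3 says that $X=\langle w\rangle\backslash G$ is an ordered $G$-set. (This statement appears, with a sketch of proof, at the end of [CL, §5].) The lexicographic product $X\times\mathbb Q$ is order-isomorphic to $\mathbb Q$, so the action on the first coordinate extends to an action on $\mathbb R$. The point $(\langle w\rangle,0)$ is fixed by $w$, and its images under the nonempty prefixes of $w$ are distinct, as shown above. So §2 can also replace the construction of stackings in the proofs of the spectral gap inequality [CL, Theorem D] and of the results of [GMW].
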